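\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\ge0}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\tX}{\widetilde X}
\newcommand{\ve}{\varepsilon}
\newcommand{\ptop}{p_{\mathrm{top}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{The Casson Invariant Conjecture beyond splice type singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a normal surface singularity with integral homology sphere link,
and assume that the strict transform of some function meets only one
exceptional curve. We prove that its geometric genus is at most the value
predicted by the Casson invariant. For complete intersections this is one
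half of the Casson Invariant Conjecture of Neumann--Wahl. If some function
cuts out a reduced irreducible curve, the semigroup of this curve decides
whether equality holds. Under the semigroup condition, and given one
end-curve function, equality holds exactly for splice type singularities.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the following prediction of Neumann and Wahl.

\medskip\noindent{\bf Casson Invariant Conjecture.} \cite{NW90}
{\em If the link $\Sigma$ of an isolated complete intersection surface
singularity is an integral homology sphere, then the signature $\sigma$ of
the Milnor fiber and the Casson invariant satisfy $\sigma=8\lambda(\Sigma)$.}

\medskip
For any normal surface singularity $(X,o)$ with integral homology sphere
link $\Sigma$ and resolution $\tX$, set
\[
\ptop(\Sigma)=-\lambda(\Sigma)-\bigl(K_{\tX}^2+b_2(\tX)\bigr)/8 .
\]
For a complete intersection, Durfee's formula \cite{Du} reads
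$\sigma/8-\lambda(\Sigma)=\ptop(\Sigma)-p_g$, where $p_g$ is the geometric
genus. Thus the conjecture asserts that $p_g=\ptop$.

The first cases were established in \cite{FS,NW90}. N\'emethi and Okuma
\cite{NO} proved the conjecture for all singularities of splice type. Their
theorem was extended to splice quotients in \cite{NO2,BN}, and \cite{CPS}
describes a proof of the Milnor fiber conjecture, which refines it. These
three extensions keep the hypothesis that {\em every} end of the resolution
graph carries an end-curve function. This hypothesis also restricts the link:
it forces the semigroup condition. Wahl \cite{Wa} asks what happens outside
splice type.

N\'emethi and Nicolaescu \cite{NN} conjectured the inequality $p_g\le\ptop$
for arbitrary analytic structures, in a form which covers rational homology
sphere links too. It holds for almost rational graphs \cite{Ne}. It fails for
certain superisolated singularities \cite{LMN}, whose links have
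$H_1\neq0$.

We prove the inequality for all integral homology sphere links, assuming the
existence of a single function. Call a nonzero $\varphi\in\mathfrak m_{X,o}$
{\em concentrated} if, on some good resolution, the strict transform of
$\{\varphi=0\}$ meets only one exceptional curve. Every function with
irreducible zero set is concentrated, in particular every end-curve function.
So is a general element of an $\mathfrak m$-primary ideal whose normalized
blow-up has irreducible exceptional curve.

If $W\subset\N$ has finite complement $\{\gamma_1<\dots<\gamma_g\}$ (the
{\em gaps}), we write $g(W)=g$ and $\wt(W)=\sum_i(\gamma_i-i+1)$.

\medskip\noindent{\bf Theorem.} {\em Let $(X,o)$ be a normal surface
singularity whose link $\Sigma$ is an integral homology sphere.
\begin{enumerate}
\item If $(X,o)$ has a concentrated function, then $p_g\le\ptop(\Sigma)$.
If moreover $(X,o)$ is a complete intersection, then
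$\sigma\ge8\lambda(\Sigma)$.
\item Suppose that some function cuts out a reduced irreducible curve. Let
$S$ be the value semigroup of this curve and $\Delta$ the symmetrized
Alexander polynomial of its knot, with $\Delta(1)=1$. Then
$\wt(S)\le\Delta''(1)/2$, and
\[ p_g=\ptop(\Sigma)\iff \wt(S)=\Delta''(1)/2 .\]
\item Suppose that the minimal good resolution graph satisfies the semigroup
condition, and that at least one end has an end-curve function. Then
$p_g=\ptop(\Sigma)$ if and only if $(X,o)$ is of splice type.
\end{enumerate}}

\medskip
The `if' part of (3) is the theorem of \cite{NO}. We deduce it from (2), and
the `only if' part is a converse to it. Part (2) also gives the equality for
links which support no splice type singularity, see (\ref{ex}). No Gorenstein
hypothesis is used. The examples of \cite{LMN} have concentrated functions,
so (1) does not extend in the form of \cite{NN} to rational homology spheres.

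We have not been able to remove the concentrated function from (1), and we do
not prove the opposite inequality for complete intersections.

Section 2 reviews the combinatorics. Section 3 gives the analytic estimates,
and section 4 compares them with the Casson invariant and proves (1). Parts
(2) and (3) are proved in section 5.

As in \cite{Ok,NO}, we read $p_g$ from a divisorial filtration. Here there are
no equations from which its Hilbert series could be computed. Instead we
attach numerical semigroups to the edges of the graph, and we show that their
weights never exceed the topological values. At a node this follows from the
degree of a determinant. That determinant is a polynomial tau function in the
sense of Segal--Wilson and Wilson \cite{SW,Wi}; we prove directly what we
need about it. The comparison of semigroups with Alexander polynomials goes
back to \cite{CDG} for plane branches, and Lemma \ref{edge} is in the spirit
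of the semigroup inequalities of \cite{FLMN}. Proposition \ref{hilb} has a
topological counterpart in \cite{LS}. For the semigroups which occur on splice
type singularities see \cite{NW05,AMO}.

\section{Rooted resolution graphs (review)}

\subsection{Basic notations}\label{not}
Let $\tX\to X$ be a good resolution, with exceptional divisor
$E=\sum_{v\in\cV}E_v$ and dual graph $\Gamma$. Since $\Sigma$ is an integral
homology sphere, $\Gamma$ is a tree, each $E_v$ is rational, and the lattice
$L$ of cycles $l=\sum l_vE_v$ is unimodular. Let $\nu_v$ be the order along
$E_v$, and let $\delta_v$ be the valency of $v$. Ends have $\delta_v=1$ and
nodes have $\delta_v\ge3$. Define $E_v^*=\sum_wm_{vw}E_w$ by
$E_v^*\cdot E_w=-\delta_{vw}$. Put
\[
Z_K=-K_{\tX}=E+\sum_w(\delta_w-2)E_w^*,\qquad \chi(l)=-l\cdot(l-Z_K)/2 .
\]
The Casson invariant is given by the following formula, see \cite[\S5]{NN}:
\begin{equation}\label{casson}
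-24\lambda(\Sigma)=\sum_vE_v^2+3\,\#\cV+\sum_v(\delta_v-2)m_{vv}.
\end{equation}

We call $l$ {\em large} if $-l\cdot E_v\gg0$ for all $v$. Then
$\cO_{\tX}(-l)$ is globally generated and $H^1(\cO_{\tX}(-l))=0$, hence
\begin{equation}\label{RR}
\dim\cO_{X,o}/H^0(\cO_{\tX}(-l))=\chi(l)+p_g .
\end{equation}

\subsection{The root}\label{root}
Fix a vertex $\rho$, the root. For a vertex $v$, the letter $e$ always runs
over the children of $v$, $r$ is their number, and $u$ is the parent of $v$
(if $v\ne\rho$). Let $\Gamma_v$ be the subgraph formed by $v$ and its
descendants. For a subgraph, $\det$ denotes the determinant of the negative of
its intersection matrix, with $\det\emptyset=1$. Let $[v,w]$ be the path from
$v$ to $w$. Then $m_{vw}=\det(\Gamma-[v,w])$, cf.\ \cite{EN}. Set
\[
a_v=\det\Gamma_v,\qquad \Pi_v=\prod_ea_e,\qquad
\ell^v_w=\det(\Gamma_v-[v,w])\quad(w\in\Gamma_v).
\]
For $v\neq\rho$ set $b_v=\det(\Gamma-\Gamma_v)$ and
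$b_v'=\det(\Gamma-\Gamma_v-u)$. Note that $a_\rho=1$, and put $b_\rho=1$.
Expanding determinants along an edge and at a vertex gives
\begin{equation}\label{dets}
a_vb_v-\Pi_vb'_v=1\quad(v\ne\rho),\qquad
-E_v^2=\frac{a_v}{\Pi_v}+\sum_e\frac{\Pi_e}{a_e}.
\end{equation}
Since $b'_e=b_v\Pi_v/a_e$, the numbers $a_e$ are pairwise coprime.

Define surjective linear forms $L\to\Z$ by $D_\rho(l)=l_\rho$ and
$D_v(l)=a_vl_v-\Pi_vl_u$. From \eqref{dets} we get, for $x\in L\otimes\mathbb Q$,
\begin{equation}\label{diag}
-x^2=\sum_{v\in\cV}\frac{D_v(x)^2}{a_v\Pi_v},\qquad
D_v(E_w^*)=\begin{cases}\ell^v_w&\text{if }w\in\Gamma_v,\\
0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Series}\label{series}
We write $q=\exp(-\ve)$. For rational functions $F,G$ of $q$, the notation
$F\preceq G$ means that
\[
F/G=1+\alpha\ve+\beta\ve^2+O(\ve^3),\quad\text{where $\alpha<0$, or
$\alpha=0$ and $\beta\le0$.}
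\]
If $\alpha=\beta=0$ we write $F\approx G$. The relation $\preceq$ is
transitive. It is preserved by products, by substitutions $q\mapsto q^n$ with
$n>0$, and by sums of functions of the form $c/\ve+O(1)$ with $c>0$. In each
of these operations the result is $\approx$ only if all the relations used
are $\approx$.

For a cofinite set $W\subset\N$ we have
\begin{equation}\label{HW}
H_W(q):=\sum_{k\in W}q^k=\frac{q^{g(W)}}{1-q}\bigl(1+(1-q)^2T(q)\bigr),
\end{equation}
where $T$ is a Laurent polynomial with $T(1)=\wt(W)$. Hence
$H_{W'}\preceq H_W$ means that $g(W')>g(W)$, or that $g(W')=g(W)$ and
$\wt(W')\le\wt(W)$. We also use the following remark:
\begin{equation}\label{dom}
\begin{gathered}
\text{if }\#(W'\cap[0,m))\le\#(W\cap[0,m))\text{ for all $m$,}\\
\text{then $H_{W'}\preceq H_W$, with $\approx$ only if $W'=W$.}
\end{gathered}
\end{equation}
Indeed, $(H_W-H_{W'})/(1-q)$ then has nonnegative coefficients.

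The topological series are
$P_v(q)=\prod_{w\in\Gamma_v}(1-q^{\ell^v_w})^{\delta_w-2}$, with valencies
taken in $\Gamma$. They satisfy
\begin{equation}\label{rec}
P_v(q)=(1-q^{\Pi_v})^{\delta_v-2}\prod_eP_e(q^{\Pi_v/a_e}).
\end{equation}
By induction, $P_v\sim1/\ve$ for $v\ne\rho$, and
$P_\rho\sim1/(\Pi_\rho\ve^2)$.

\subsection{Splice type singularities}\label{splice}
For $v\neq\rho$ let $S_v$ be the semigroup generated by the numbers
$\ell^v_w$, where $w\in\Gamma_v$ is an end. Thus $S_v=\N$ if $r=0$, and
$S_v=\sum_e(\Pi_v/a_e)S_e$ otherwise. The {\em semigroup condition} of
\cite{NW05} says that $a_e\in S_e$ whenever $e$ is a child of a node, for
every choice of the root.

An {\em end-curve function} of an end $w$ is a function whose divisor has
exceptional part $E_w^*$. We use the following results of Neumann and Wahl
\cite{NW05}, stated for the minimal good resolution. A splice type singularity
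satisfies the semigroup condition and has an end-curve function for every end.
Conversely, if every end has an end-curve function, then $(X,o)$ is of splice
type.

\section{Semigroups and the $p_g$-estimate}

From now on $\varphi$ is a concentrated function, and $E_\rho$ is the only
exceptional curve which meets its strict transform. The exceptional part of
its divisor is then a positive multiple of $E_\rho^*$.

\subsection{The semigroups of an edge}\label{semi}
Let $v\neq\rho$. Denote by $\cA_v$ the ring of germs, along
$\bigcup_{w\in\Gamma_v}E_w$, of meromorphic functions which are holomorphic
off $E$. By restriction, $\cO_{X,o}\subset\cA_v\subset\cA_e$.

Near $\bigcup_{w\in\Gamma_v}E_w$ the divisor of $\varphi$ is a positive
integral multiple of $a_vE_u+\sum_{w\in\Gamma_v}\ell^v_wE_w$. A tree of
rational curves has simply connected neighborhoods. Hence a suitable root
$s=s_v$ of $\varphi$ exists there and has exactly this divisor. It is a unit of
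$\cA_v$. This is the only use of $\varphi$ in the proof of part (1).

Choose coordinates $x,y$ at the point $O_v=E_u\cap E_v$ such that
$E_u=\{x=0\}$, $E_v=\{y=0\}$ and $s=x^{a_v}y^{\Pi_v}$. Put
$t=x^{b'_v}y^{b_v}$. By \eqref{dets},
\[
x^iy^j=s^nt^k,\qquad k=a_vj-\Pi_vi,\qquad n=b_vi-b'_vj .
\]
Expand a nonzero $f\in\cA_v$ at $O_v$. Its {\em $v$-leading monomial} is the
one with $(j,i)$ lexicographically smallest. Its {\em $u$-leading monomial}
is the one with $(i,j)$ lexicographically smallest. Let $k_v(f)$ and $k'_v(f)$
be their respective $t$-exponents. The formula for $k$ shows that
\begin{equation}\label{kk}
k_v(f)\le k'_v(f).
\end{equation}
Let $W_v$ and $W'_v$ be the semigroups of all values of $k_v$ and $k'_v$ on
$\cA_v-\{0\}$. By global generation, both contain $D_v(l)$ for every large
$l$. So they contain two consecutive positive integers, and therefore all
large integers.

\subsection{Lemma}\label{edge} {\em Assume that $W_v\subset\N$. Then
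$W'_v\subset\N$ and $H_{W'_v}\preceq H_{W_v}$, with $\approx$ only if
$W'_v=W_v$.}

\begin{proof}
The inclusion follows from \eqref{kk}. The ring $\cA_v$ contains the field
$\mathbb K=\C\{s\}[s^{-1}]$. Each $f\in\cA_v$ can be written as
$\sum_kf_kt^k$ with $f_k\in\mathbb K$, and $f\mapsto f_k$ is
$\mathbb K$-linear.

Suppose that $\#(W'_v\cap[0,m))>\#(W_v\cap[0,m))$ for some $m$. Choose one
function for each value of $k'_v$ below $m$. Some nontrivial
$\mathbb K$-linear combination $f$ of these functions has $f_k=0$ for all
$k\in W_v\cap[0,m)$. Its nonzero summands have distinct $u$-leading monomials,
so $f\ne0$ and $k_v'(f)<m$. By \eqref{kk}, $k_v(f)\in W_v\cap[0,m)$. This
contradicts $f_{k_v(f)}\ne0$. Now apply \eqref{dom}.
\end{proof}

\subsection{Conditions on polynomials}\label{cond}
Let $c_1,\dots,c_r\in\C$ be distinct. For each $e$ let
$\cM_e\subset\C[[\zeta-c_e]]$ be a linear subspace whose nonzero elements have
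their orders in a cofinite set $J_e\subset\N$. Put $g_e=g(J_e)$,
$g=\sum g_e$ and $\omega=\sum\wt(J_e)$.

Let $\gamma$ be a gap of $J_e$. On $\cM_e$, the coefficient of
$(\zeta-c_e)^\gamma$ vanishes whenever all the lower coefficients vanish. So
$\cM_e$ is annihilated by a functional $\Lambda_{e,\gamma}$ which is this
coefficient plus a linear combination of the lower ones. Given series
$h_e\in\C[[\zeta-c_e]]$ of order exactly one, consider the $g\times g$ matrix
\[
A(z)=\bigl(\Lambda_{e,\gamma}(\exp(zh_e)\,\zeta^j)\bigr)_{(e,\gamma),\ 0\le j<g}.
\]

\subsection{Lemma}\label{tau} {\em $\det A(z)$ is a nonzero polynomial of
degree $\omega$.}

\begin{proof}
Replace the basis $\zeta^j$ of the polynomials of degree $<g$ by
\[
p_{e,j}=(\zeta-c_e)^j\prod_{e'\ne e}(\zeta-c_{e'})^{g_{e'}},\qquad 0\le j<g_e .
\]
The coefficient of $(\zeta-c_e)^m$ in $\exp(zh_e)$ is a polynomial in $z$ with
leading term $(h'_e(c_e)z)^m/m!$. Hence the entry in row $(e,\gamma)$ and
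column $(e',j)$ has degree $\le\gamma-j$ if $e'=e$, and degree
$\le\gamma-g_e$ otherwise.

Multiply row $(e,\gamma)$ by $z^{g_e-\gamma}$ and column $(e',j)$ by
$z^{j-g_{e'}}$. This multiplies the determinant by $z^{-\omega}$. As
$z\to\infty$, the off-diagonal blocks tend to zero. Up to nonzero factors in
its rows and columns, the $e$-th diagonal block tends to
$\bigl(\gamma(\gamma-1)\cdots(\gamma-j+1)\bigr)_{\gamma,j}$. The determinant of
this block is a nonzero Vandermonde determinant.
\end{proof}

\subsection{Corollary}\label{cor} {\em
\begin{enumerate}
\item[(a)] Let $V\subset\C[\zeta]$ be a subspace contained in every $\cM_e$,
and assume that its set of degrees $D$ is cofinite. Then
$H_D\preceq(1-q)^{r-1}\prod_eH_{J_e}$.
\item[(b)] Let $\psi_e\in\C[[\zeta-c_e]]$ be units with $\psi'_e(c_e)\ne0$. Let
$V(d)$ be the space of polynomials of degree $<d$ which lie in every
$\psi_e^d\cM_e$. Then, for every $n$,
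\[\sum_{d=1}^n\dim V(d)\le\omega+\sum_{d=1}^n\max(0,d-g).\]
\end{enumerate}}

\begin{proof}
(a) Take $h_e=\zeta-c_e$. The Wronskian of the $g$ functions
$z\mapsto\Lambda_{e,\gamma}(\exp(z\zeta))$ is
$\exp(z\sum g_ec_e)\det A(z)$. So these functions are linearly independent.
Let $d_1<\dots<d_g$ be the vanishing orders at $z=0$ in their span. The
Wronskian vanishes there to order $\sum(d_i-i+1)$, which is at most $\omega$
by (\ref{tau}).

If $\Lambda$ is a combination of the $\Lambda_{e,\gamma}$ and
$\Lambda(\exp(z\zeta))$ has order $d$, then $\Lambda$ kills
$1,\dots,\zeta^{d-1}$ but not $\zeta^d$. Since $\Lambda$ kills $V$, we get
$d\notin D$. Thus $g(D)>g$, or $g(D)=g$ and $\wt(D)\le\omega$. By \eqref{HW}
this is the assertion.

(b) Write $\psi_e=\psi_e(c_e)\exp(-h_e)$. Every $p\in V(d)$ satisfies the $g$
equations $\Lambda_{e,\gamma}(\exp(dh_e)p)=0$. If $d\le g$, then
$V(d)\subset\ker A(d)$. If $d\ge g$, the rank of these equations is at least
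that of $A(d)$. In both cases
\[
\dim V(d)\le\max(0,d-g)+\dim\ker A(d)\le\max(0,d-g)+\ord_{z=d}\det A(z).
\]
Sum over $d$ and use (\ref{tau}).
\end{proof}

\subsection{Initial forms}\label{forms}
Let $O_\rho\in E_\rho$ be a general point, so that $O_v$ is now defined for all
$v$. Fix $v$ and write $\Pi=\Pi_v$. Let $\zeta$ be an affine coordinate on
$E_v-\{O_v\}$, and put $c_e=\zeta(O_e)$.

A {\em form of degree $N$} is a meromorphic section $\eta$ of
$\cO_{E_v}(-NE_v)$ which is holomorphic away from $O_v$ and the points $O_e$.
For $\eta\neq0$ put
\[
k(\eta)=a_vN-\Pi\ord_{O_v}\eta,\qquad k'_e(\eta)=a_e\ord_{O_e}\eta-\Pi_eN .
\]
A function $f\in\cA_v$ (or $f\in\cO_{X,o}$, if $v=\rho$) has an initial form
$\ini f$ of degree $\nu_v(f)$. It satisfies $k'_e(\ini f)=k'_e(f)$, and
$k(\ini f)=k_v(f)$ if $v\ne\rho$.

Given $N$, define $\kappa=(\kappa_e)$ by $0\le\kappa_e<a_e$ and
$\kappa_e\equiv-\Pi_eN\pmod{a_e}$. Put $|\kappa|=\sum_e\kappa_e\Pi/a_e$. By the
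Chinese remainder theorem, the tuples $\kappa$ correspond bijectively to the
classes of $N$ modulo $\Pi$, and also to the classes of $|\kappa|$ modulo
$\Pi$. Let $\eta_N$ be a form of degree $N$ with $k'_e=\kappa_e$ for all $e$
and with no other zeros on $E_v-\{O_v\}$. The forms of degree $N$ with all
$k'_e\ge0$ are the $p\eta_N$ with $p\in\C[\zeta]$. Counting zeros and poles,
and using \eqref{dets}, we find
\begin{equation}\label{kp}
k'_e(p\eta_N)=\kappa_e+a_e\ord_{c_e}p,\qquad k(p\eta_N)=|\kappa|+\Pi\deg p .
\end{equation}

Assume that $W'_e\subset\N$ for all children $e$. Put
$J_{e,\kappa}=\{j\mid\kappa_e+a_ej\in W'_e\}$. Sorting the elements of $W'_e$
by their residues modulo $a_e$ gives
\begin{equation}\label{Q}
\begin{split}
Q_v(q)&:=(1-q^{\Pi})^{\delta_v-2}\prod_eH_{W'_e}(q^{\Pi/a_e})\\
&\phantom{:}=\sum_\kappa q^{|\kappa|}(1-q^\Pi)^{\delta_v-2}\prod_eH_{J_{e,\kappa}}(q^\Pi).
\end{split}
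\end{equation}

\subsection{Proposition}\label{main} {\em For every $v\ne\rho$ the sets $W_v$
and $W'_v$ lie in $\N$, and
\[H_{W'_v}\preceq H_{W_v}\preceq Q_v\preceq P_v .\]
Moreover $Q_\rho\preceq P_\rho$. If $Q_\rho\approx P_\rho$, then all these
relations are $\approx$, and $W'_v=W_v$ for all $v\neq\rho$.}

\begin{proof}
We argue by induction towards the root. Let $v\ne\rho$, so that
$\delta_v=r+1$, and assume the first statement for its children. Let $V_N$
consist of $0$ and the polynomials $\ini f/\eta_N$, where $f\in\cA_v$ and
$\nu_v(f)=N$. Multiplication by $s_v^{\pm1}$ shows that the set of degrees of
$V_N$ depends only on $\kappa$. Call it $D_\kappa$. By \eqref{kp},
$W_v\subset\N$ and
\[H_{W_v}(q)=\sum_\kappa q^{|\kappa|}H_{D_\kappa}(q^\Pi).\]
The orders of $V_N$ at $c_e$ lie in $J_{e,\kappa}$. Hence (\ref{cor})(a), with
$\cM_e=V_N$, gives
\begin{equation}\label{Dk}
H_{D_\kappa}\preceq(1-q)^{r-1}\prod_eH_{J_{e,\kappa}} .
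\end{equation}
So $H_{W_v}\preceq Q_v$ by \eqref{Q}. The relation $Q_v\preceq P_v$ follows
from \eqref{rec} and the inductive hypothesis, also for $v=\rho$. Lemma
\ref{edge} completes the step. For the last statement, go through these steps
from the root outwards and use (\ref{series}).
\end{proof}

Let $R_{v,N}$ consist of $0$ and the initial forms along $E_v$ of the functions
$f\in\cO_{X,o}$ with $\nu_v(f)=N$. Put $R_v=\bigoplus_NR_{v,N}$. We write
$[q^n]F$ for the coefficient of $q^n$ in $F$, and we set
\[
B_\rho(l)=[q^{l_\rho-1}]\,\frac{Q_\rho}{1-q},\qquad
B_v(l)=[q^{D_v(l)-a_v}]\,\frac{H_{W_v}}{(1-q^{a_v})(1-q^{\Pi_v})}\quad(v\ne\rho).
\]

\subsection{Proposition}\label{rootest} {\em If $l$ is large, then
$\sum_{N<l_\rho}\dim R_{\rho,N}\le B_\rho(l)$.}

\begin{proof}
Write $\Pi=\Pi_\rho$, and normalize the forms so that
$\eta_{N+\Pi}=\eta_N\eta_\Pi$. Since $a_\rho=1$, we have
$N-|\kappa|=\Pi\ord_{O_\rho}\eta_N$. Fix $\kappa$ and write
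$N=|\kappa|+\Pi(d-1)$. The elements of $R_{\rho,N}$ are holomorphic at
$O_\rho$, so they are of the form $p\eta_N$ with $\deg p<d$.

Let $\cM_e(d)$ consist of $0$ and the germs at $c_e$ of $\ini f/\eta_N$, where
$f\in\cA_e$ and $\nu_\rho(f)=N$. Its orders lie in $J_{e,\kappa}$, and it
contains the polynomials $p$ above. As $s_e^{\Pi/a_e}$ is a unit of $\cA_e$ of
order $\Pi$ along $E_\rho$,
\[
\cM_e(d)=\psi_e^d\,\cM_e(0),\qquad\text{where }\psi_e=\ini(s_e^{\Pi/a_e})/\eta_\Pi .
\]
The germ $\psi_e$ is a unit because $k'_e(s_e)=0$. The form $\eta_\Pi$ has a
simple zero at $O_\rho$. Moving $O_\rho$ to the point $\zeta=\zeta_0$ divides
$\psi_e$ by $\zeta-\zeta_0$. Since $O_\rho$ is general, $\psi_e'(c_e)\ne0$ for
all $e$. So (\ref{cor})(b) applies, with $J_e=J_{e,\kappa}$.

On the other hand, \eqref{HW} gives
\[
(1-q)^{r-2}\prod_eH_{J_{e,\kappa}}(q)=\sum_{d\ge1}\max(0,d-g)\,q^{d-1}+T_\kappa(q),
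\]
where $T_\kappa$ is a polynomial with $T_\kappa(1)=\omega$. Sum over $\kappa$
and use \eqref{Q}, with $\delta_\rho=r$.
\end{proof}

\subsection{Proposition}\label{hilb} {\em If $l$ is large, then
\[
\chi(l)+p_g\le\sum_{N<l_\rho}\dim R_{\rho,N}+\sum_{v\ne\rho}B_v(l).
\]
Equality holds if $W'_v=W_v$ for all $v\ne\rho$.}

\begin{proof}
Order the vertices so that parents precede their children. Impose the
conditions $\nu_v(f)\ge l_v$ on $\cO_{X,o}$ one after the other. By \eqref{RR}
the total codimension is $\chi(l)+p_g$. The root contributes
$\sum_{N<l_\rho}\dim R_{\rho,N}$. The quotient which belongs to $v\neq\rho$
injects into
\[
\mathcal N_v=\{f\in\cA_v\mid\nu_u(f)\ge l_u\}\big/
\{f\in\cA_v\mid\nu_u(f)\ge l_u,\ \nu_v(f)\ge l_v\}.
\]
This injection is onto. Indeed, a representative $f$ is a local section of
$\cO_{\tX}(-l+C)$ for some effective cycle $C$ supported on $\Gamma_v$. Since
$H^1(\cO_{\tX}(-l))=0$, its image in $H^0(\cO_C(-l+C))$ lifts to a global
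section. By normality the lift belongs to $\cO_{X,o}$, and it satisfies
$\nu_w\ge l_w$ for all $w\notin\Gamma_v$.

Now $B_v(l)$ is the number of monomials $x^iy^j$ with $i\ge l_u$, $j<l_v$ and
$a_vj-\Pi_vi\in W_v$. The $v$-leading monomial of a nonzero class in
$\mathcal N_v$ is one of them. Hence $\dim\mathcal N_v\le B_v(l)$.

If $W'_v=W_v$, each of these monomials is the $u$-leading monomial of an
element of $\cA_v$, because $s_v$ is a unit. These elements have
$\nu_u\ge l_u$, and every nontrivial linear combination of them has
$\nu_v<l_v$. So $\dim\mathcal N_v=B_v(l)$.
\end{proof}

\section{The proof of the inequality}

\subsection{}\label{ab}
Put $F_v=H_{W_v}$ for $v\ne\rho$, and $F_\rho=Q_\rho$. Write
\[F_v/P_v=1+\alpha_v\ve+\beta_v\ve^2+O(\ve^3).\]
By (\ref{main}), for each $v$ either $\alpha_v<0$, or $\alpha_v=0$ and
$\beta_v\le0$. Put $y_v=D_v(l-Z_K/2)$. By \eqref{diag}, all the $y_v$ tend to
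$+\infty$ when all the $-l\cdot E_w$ do.

\subsection{Proposition}\label{top} {\em There is a periodic function $\pi$ on
$L$ with mean value zero such that, for large $l$,
\[
\sum_{v\in\cV}B_v(l)=\chi(l)+\ptop(\Sigma)
+\sum_{v\in\cV}\frac{\alpha_vy_v+\beta_v}{a_v\Pi_v}+\pi(l).
\]}

\begin{proof}
Each $B_v(l)$ has the form $[q^n]F$ with $F$ rational. The poles of $F$ are
roots of unity, and those different from $1$ are simple. For $v\neq\rho$ this
holds because $\gcd(a_v,\Pi_v)=1$. For $v=\rho$, at most $r-1$ of the factors
$H_{W'_e}(q^{\Pi_\rho/a_e})$ have a pole at a given point $q\neq1$, because the
$a_e$ are pairwise coprime. At such a point $(1-q^{\Pi_\rho})^{r-2}$ has order
$r-2$.

Hence, for $n\gg0$, $[q^n]F$ is the sum of $\Res_{\ve=0}\,q^{-n}F\,d\ve$ and a
periodic function of $n$ with mean zero. As $D_v\colon L\to\Z$ is onto, the
periodic term also has mean zero on $L$.

To compute the residues, use
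$1-q^m=q^{m/2}\,m\ve\,(1+m^2\ve^2/24+O(\ve^4))$ and the leading terms found
after \eqref{rec}. Note that
\[
D_v(Z_K)=D_v(E)+\sum_{w\in\Gamma_v}(\delta_w-2)\ell^v_w,
\]
where $D_\rho(E)=1$ and $D_v(E)=a_v-\Pi_v$ for $v\neq\rho$. For every $v$ we
obtain
\[
q^{-n}F=\frac{\exp(y_v\ve)}{a_v\Pi_v\,\ve^3}
\Bigl(1+\frac{C_v}{24}\ve^2+O(\ve^4)\Bigr)\frac{F_v}{P_v},
\]
where
\[
C_v=\sum_{w\in\Gamma_v}(\delta_w-2)(\ell^v_w)^2-
\begin{cases}a_v^2+\Pi_v^2&\text{if }v\ne\rho,\\ 1&\text{if }v=\rho.\end{cases}
\]
The residue is $(y_v^2/2+C_v/24+\alpha_vy_v+\beta_v)/(a_v\Pi_v)$.

Apply \eqref{diag} to $x=l-Z_K/2$. This gives
$\sum_vy_v^2/(2a_v\Pi_v)=\chi(l)-K_{\tX}^2/8$. Next apply \eqref{diag} to
$x=E_w^*$, and use \eqref{dets} and \eqref{casson}:
\[
\sum_v\frac{C_v}{a_v\Pi_v}=\sum_w(\delta_w-2)m_{ww}+\sum_vE_v^2
=-24\lambda(\Sigma)-3\,\#\cV .
\]
Adding the residues gives the formula.
\end{proof}

\subsection{Proof of part (1)}\label{one}
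By (\ref{rootest}), (\ref{hilb}) and (\ref{top}), every large $l$ satisfies
\begin{equation}\label{final}
p_g-\ptop(\Sigma)\le\sum_v\frac{\alpha_vy_v+\beta_v}{a_v\Pi_v}+\pi(l).
\end{equation}
If some $\alpha_v$ were negative, the right hand side would be unbounded below.
So $\alpha_v=0$ and $\beta_v\le0$ for all $v$. Every coset of a sublattice of
finite index contains large cycles. Averaging over the periods of $\pi$, we get
\[
p_g-\ptop(\Sigma)\le\sum_v\frac{\beta_v}{a_v\Pi_v}\le0 .
\]
This proves part (1). \qed

\subsection{Corollary}\label{eq} {\em One has $p_g=\ptop(\Sigma)$ if and only
if $Q_\rho\approx P_\rho$ and equality holds in (\ref{rootest}) for all large
$l$.}

\begin{proof}
If $p_g=\ptop$, then all the $\beta_v$ vanish, so $Q_\rho\approx P_\rho$.
Moreover $\pi\ge0$ by \eqref{final}, hence $\pi=0$. So \eqref{final} is an
equality, and then so is (\ref{rootest}).

Conversely, assume the two conditions. By (\ref{main}), all the $\alpha_v$ and
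$\beta_v$ vanish and $W'_v=W_v$. By (\ref{hilb}), $p_g-\ptop=\pi(l)$ for all
large $l$. Since $\pi$ has mean zero, $p_g=\ptop$.
\end{proof}

\section{The case of equality}

\subsection{Proof of part (2)}\label{two}
Let $\varphi$ cut out a reduced irreducible curve. Take a good resolution on
which its strict transform meets $E$ transversally at a smooth point. Blow up
the intersection point $i$ times in succession, with $i\gg0$. The last curve is
$E_\rho$. It has a single child $v$, and $b_v=b'_v=1$, $\Pi_\rho=a_v$. We may
take $s_v=\varphi$.

By A'Campo's formula \cite{AC}, $(1-q)P_v(q)=q^g\Delta(q)$, where $2g$ is the
first Betti number of the Milnor fiber of $\varphi$. Hence
\[
P_v=\frac{q^g}{1-q}\Bigl(1+\frac{\Delta''(1)}2\ve^2+O(\ve^3)\Bigr).
\]
The first Betti number of a smoothing of a reduced irreducible curve germ is
twice its delta invariant \cite{BG}. So $g(S)=g$.

Choose functions whose orders on the curve generate $S$. Let $f$ be one of
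them, of order $k$. Before the blow-ups, take coordinates in which
$E=\{\tilde y=0\}$ and the strict transform is $\{\tilde x=0\}$. Then $f$ is
congruent modulo $\tilde x$ to $\tilde y^k$ times a unit. At $O_v$ we have, up
to units, $\tilde y=xy=t$ and $\tilde x=x^iy^{i-1}$. If $i-1>k$, then $f$ is
$t^k$ times a unit at $O_v$. Thus $S\subset W'_v$. Since $g(W'_v)\ge g$ by
(\ref{main}), we get $W'_v=S$.

Now (\ref{main}) gives $\wt(S)\le\Delta''(1)/2$, with equality exactly when
$Q_\rho\approx P_\rho$. Products of the chosen functions and of $\varphi$
realize all the $u$-leading monomials $s^nt^k$ with $n\ge0$ and $k\in S$. So
\[
\dim R_{\rho,N}\ge[q^N]\,\frac{H_S}{1-q^{a_v}}=[q^N]\,Q_\rho ,
\]
and equality always holds in (\ref{rootest}). We conclude by (\ref{eq}). \qed

\subsection{Proof of part (3): splice type implies equality}\label{if}
Under the semigroup condition one has $H_{S_v}=P_v$ for all $v\ne\rho$. This is
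clear if $r=0$, and the inductive step is trivial if $r=1$. At a node, use
\eqref{Q} with $S_e$ in place of $W'_e$. As $a_e\in S_e$, each $J_{e,\kappa}$
has the form $g_{e,\kappa}+\N$. By \eqref{rec}, $P_v$ is the generating series
of
\[
\bigcup_\kappa\Bigl(|\kappa|+\Pi_v\sum_eg_{e,\kappa}+\Pi_v\N\Bigr)=S_v .
\]

Let $(X,o)$ be of splice type, and apply (\ref{two}) to an end-curve function
$\varphi$. The blow-ups do not affect the semigroup condition. The end-curve
functions of the other ends $w$ have orders $\ell^v_w$ on $\{\varphi=0\}$. So
$S\supset S_v$. Both semigroups have $g$ gaps, hence $S=S_v$ and $H_S=P_v$. By
part (2), $p_g=\ptop$. \qed

\subsection{Starting the converse}\label{start}
Let $\tX$ be the minimal good resolution, let $\rho$ be an end with end-curve
function $\varphi$, and assume the semigroup condition and $p_g=\ptop$. The
graph has a node, since $(X,o)$ is singular and $\Gamma$ is unimodular.

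By induction towards the root, $a_e\ge2$ for every child $e$ of a node, and
$1\notin S_v$ whenever $\Gamma_v$ contains a node. Indeed, if $\Gamma_e$ is a
string, then $a_e\ge2$ by minimality. Otherwise $a_e\in S_e$ and $1\notin S_e$.
At a node $v$ it follows that all the numbers $\Pi_v/a_e$ are at least $2$.

Call a form along $E_v$ ($v\ne\rho$) {\em monomial} if it has no zeros outside
$O_v$ and the $O_e$. For any integers $n$ and $k_e$ there is a monomial form
$\mu(n;(k_e))$, unique up to a scalar, with
\[
k'_e=k_e,\qquad k=\sum_ek_e\Pi_v/a_e,\qquad N=n\Pi_v+kb_v .
\]
(The required congruences $k_e\equiv-\Pi_eN\pmod{a_e}$ follow from
\eqref{dets}.) Write $\mu_e^j$ for the one with $n=0$, $k_e=j$, and all other
entries zero.

By (\ref{eq}) and (\ref{main}), $W'_v=W_v$ and \eqref{Dk} holds with $\approx$,
for all $v\neq\rho$ and all $\kappa$. We claim that $W_v=S_v$, and that the
initial forms of $\cA_v$ are spanned by the monomial forms with all
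$k_e\in S_e$. For $r=0$ this says that $D_\kappa=\N$. In general, assume
$W'_e=S_e$.
\begin{itemize}
\item At a node, $V_N\subset p_0\C[\zeta]$, where
$p_0=\prod_e(\zeta-c_e)^{g_{e,\kappa}}$. The set $D_\kappa$ has exactly
$\deg p_0$ gaps. So $V_N=p_0\C[\zeta]$.
\item If $r=1$, the polynomials of degree $<m$ in $V_N$ have orders $<m$ at
$c_e$. By \eqref{dom}, $D_\kappa=J_{e,\kappa}$. For $j\in D_\kappa$, comparing
dimensions yields an element of $V_N$ of degree $\le j$ and order $\ge j$.
So $V_N$ is spanned by the $(\zeta-c_e)^j$ with $j\in J_{e,\kappa}$.
\end{itemize}
The claim follows. It remains valid after blowing up double points of $E$.

Let $G_v$, respectively $G'_v$, be the semigroup of those $(n,k)$ for which
$s^nt^k$ is the $v$-leading, respectively $u$-leading, monomial of an element
of $\cO_{X,o}$. We call it {\em split} if it equals $T\times S_v$ for a
semigroup $T\subset\N$.

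\subsection{Lemma}\label{vertex} {\em Let $v\ne\rho$. Assume that $S_v\ne\N$
and that $G_v=T\times S_v$ is split. Then $R_v$ is spanned by the forms
$\mu(n;(k_e))$ with $n\in T$ and $k_e\in S_e$. Moreover, $G'_e$ is split for
every child $e$.}

\begin{proof}
Write $b=b_v$ and $\Pi=\Pi_v$. Number the children, and assume that $c_1=0$.
Near $O_v$ choose a $\Pi$-th root $\tau$ of $\mu_1^{a_1}$, whose order there is
$\Pi b'_v$. Up to a scalar,
$\mu_e^j=\tau^{j\Pi/a_e}(1-c_e/\zeta)^{j/a_e}$. For each $k\in S_v$ there is a
form
\[
z_k=\tau^k(1+\xi_{k,1}\zeta^{-1}+\xi_{k,2}\zeta^{-2}+\cdots)\in R_{v,kb}.
\]
The term $\tau^k\zeta^{-m}$ corresponds to the exponent $(bm,\,k-\Pi m)$.
Suppose that $bm\notin T$, and that $\xi_{k,m'}=0$ for all $k$ and all
$0<m'<m$. Then the term with $\zeta^{-m}$ in $z_kz_{k'}-z_{k+k'}$ must vanish.
So $\xi_{k,m}$ is additive in $k$, that is,
\begin{equation}\label{add}
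\xi_{k,m}=\xi k\quad\text{for all $k\in S_v$, with a constant $\xi$.}
\end{equation}

Assume first that $r=1$. By (\ref{start}), $z_k$ is a finite sum, and
$\xi_{k,m}\ne0$ implies $k-\Pi m\in S_v$. Subtracting elements of $R_v$, we
arrange that $\xi_{k,m}=0$ whenever $bm\in T$. Suppose that some $\xi_{k,m}$ is
still nonzero, and take $m$ minimal. By \eqref{add}, $k-\Pi m\in S_v$ for every
nonzero $k\in S_v$. Then $S_v=\Pi m\N$, which is impossible because $S_v$ is
cofinite and $S_v\ne\N$. So all the $z_k$ are monomial. The forms with exponent
$(n,0)$ are monomial by \eqref{kp}. Their products with the $z_k$ realize all
of $G_v$, hence they span $R_v$.

Now let $v$ be a node. We show that $b\in T$. Otherwise \eqref{add} holds for
$m=1$. Let $j$ be the least element of $S_e$ in some nonzero class modulo
$a_e$, and put $k=j\Pi/a_e$. Then $\mu_e^j$ corresponds to the generator $p_0$
of $V_{kb}$. The polynomial of $z_k$ has the same degree, so $z_k$ is
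proportional to $\mu_e^j$. This gives $\xi=-c_e/\Pi$ for every $e$, which
contradicts $c_1\ne c_2$.

Thus $T+b\subset T$. Lowering the degree of a polynomial in $V_N$ by one raises
$n$ by $b$. Therefore a nonzero $R_{v,N}$ consists of all the forms
$p_0p\,\eta_N$ with $\deg p\le d$, for some $d$. For each $e$ it has the
monomial basis $p_0(\zeta-c_e)^j\eta_N$, $0\le j\le d$. This proves the first
statement.

In both cases, each order at $O_e$ which occurs in $R_{v,N}$ is attained by a
form $\mu(n;(k_e))\in R_v$. This form is the product of $\mu_e^{k_e}\in R_v$
and of an element of $R_v$ with $k'_e=0$. The form $\mu_e^{j}$ has degree
$jb'_e$, so its exponent in $G'_e$ is $(0,j)$. Hence $G'_e$ is split.
\end{proof}

\subsection{Lemma}\label{along} {\em Let $v\neq\rho$. If $S_v\ne\N$ and $G'_v$
is split, then $G_v=G'_v$.}

\begin{proof}
Choose $f_1,\dots,f_m\in\cO_{X,o}$ whose $u$-leading exponents generate $G'_v$.
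Since $G'_v\subset\N^2$, only finitely many of its monomials have $\nu_u$, or
$\nu_v$, below a given bound. We subtract elements of $\cO_{X,o}$ from $f_i$,
in increasing order of their $u$-leading monomials. After finitely many steps,
each monomial of $f_i$ which lies in $G'_v$, other than the $u$-leading one,
has larger $\nu_v$ than the $u$-leading one.

Give $x^iy^j$ the weight $(1-\theta)i+\theta j$. For small $\theta>0$, the
$u$-leading monomial of each $f_i$ is its only monomial of least weight. Let
$\theta_0\le1$ be maximal such that this holds for $0<\theta<\theta_0$.

Modulo functions of arbitrarily large $\nu_u$, every $f\in\cO_{X,o}$ is a
linear combination of products of the $f_i$ with distinct $u$-leading
monomials. Hence, for $0<\theta<\theta_0$, the monomials of least weight of the
elements of $\cO_{X,o}$ are exactly those of $G'_v$. If $\theta_0=1$, this
gives $G_v=G'_v$.

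Suppose that $\theta_0<1$. Then $\theta_0$ is rational, and some $f_i$ has a
second monomial of least weight at $\theta_0$. It has larger $\nu_u$, hence
smaller $\nu_v$, than the $u$-leading one. Blow up double points over $O_v$
until this weight corresponds to a vertex $v^*$, which has valency two. The
function $s$, the monomial $t$ and the semigroup $S_v$ also serve for $v^*$,
and $G_{v^*}=G'_v$ by the previous paragraph. By the case $r=1$ of
(\ref{vertex}), $R_{v^*}$ is spanned by the monomials of $G'_v$. So the second
monomial lies in $G'_v$. This contradicts the choice of $f_i$.
\end{proof}

\subsection{Proof of part (3): equality implies splice type}
Let $v$ be the child of $\rho$. For $f\in\cO_{X,o}$, \eqref{kp} applied on
$E_\rho$ gives $k'_v(f)\le\nu_\rho(f)$. As $b'_v=1$, this means that
$G'_v\subset\N\times S_v$. The $\nu_\rho$-graded generating series of
$\N\times S_v$ is $Q_\rho$. By (\ref{eq}) equality holds in (\ref{rootest}), so
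$G'_v=\N\times S_v$. Using (\ref{along}) and (\ref{vertex}) alternately, we see
that the conclusion of (\ref{vertex}) holds at every node.

Now let $v$ be a node, and let $e$ be a child such that $\Gamma_e$ contains no
node. Then $S_e=\N$, so some $f\in\cO_{X,o}$ has initial form $\mu_e^1$ along
$E_v$. Let $Z=\sum_wn_wE_w^*\neq0$, with $n_w\ge0$, be the exceptional part of
its divisor. The leading monomials of $f$ at the double points of $E$ on $E_v$
give
\[
D_e(Z)\le1,\qquad D_{e'}(Z)\le0\ \ (e'\ne e),\qquad b_vZ_u-b'_vZ_v\le0 .
\]
By \eqref{dets}, the last linear form vanishes on $E_w^*$ for $w\in\Gamma_v$
and is positive on the other $E_w^*$. Also $Z_v=m_{vv}/a_e<m_{vv}$, so
$n_v=0$. By \eqref{diag}, $Z=E_w^*$ for some $w\in\Gamma_e$ with $\ell^e_w=1$.
All the self-intersections in $\Gamma_e$ are at most $-2$, so $w$ is the end of
this string.

Thus every end has an end-curve function, and $(X,o)$ is of splice type by
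(\ref{splice}). \qed

\subsection{Example}\label{ex}
Take a rational projective curve with $g$ ordinary cusps, and a smoothing of it
over a disc with smooth total space. Blow up a smooth point of the central
fiber, and contract the strict transform of this fiber, which has
self-intersection $-1$. We obtain a normal singularity with integral homology
sphere link. The parameter of the disc cuts out a reduced irreducible curve,
and $\Delta=(q-1+q^{-1})^g$. So $\Delta''(1)/2=g$.

A semigroup with $g$ gaps has weight at least $g$. Hence part (2) gives
$p_g=\ptop$ for all the choices made. If $g\ge3$, the central curve is a node
whose branches have $a_e=1$ and $S_e=\langle2,3\rangle$. The semigroup
condition fails, so these links support no splice type singularity.

\end{document}
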